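\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dx}[1]{\,\mathrm{d}#1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Exchange-driven growth beyond the product kernel]{Self-similarity and gelation in exchange-driven growth beyond the product kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic behavior of the exchange-driven growth model with kernel $K(k,l)=\frac12(k^\mu l^\nu+k^\nu l^\mu)$ for all $0\le\mu\le\nu<2$. Every solution converges to the self-similar profile predicted by Ben-Naim and Krapivsky. It does so in infinite time if $\mu+\nu\le3$, and at a finite gelation time if $\mu+\nu>3$. The convergence holds in weighted $\ell^1$-norms, and in relative error uniformly down to clusters of size one. Eichenberg and Schlichting proved weak convergence for the product kernel $\mu=\nu$, where a time-change makes the equation linear. In that case our result settles their conjecture that no Dirac mass forms at the origin. For $\mu<\nu$ the nonlinearity persists, and the main step is a Liouville theorem for a nonlocal degenerate diffusion equation. Its proof combines the convex order with a maximum principle for a normalized Mellin transform.
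\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The exchange-driven growth model}

In exchange-driven growth, a cluster of size $k$ hands a single monomer to a cluster of size $l$ at rate $K(k,l)$. We consider the homogeneous kernels of Ben-Naim and Krapivsky~\cite[Section IV]{BK},
\begin{equation}\label{e:kernel}
K(k,l)=\tfrac12\bigl(k^\mu l^\nu+k^\nu l^\mu\bigr),\qquad 0\le\mu\le\nu<2 .
\end{equation}
Throughout, $0^\kappa=0$ for all $\kappa\ge0$, so empty clusters take no part in the exchange. The family contains the product kernels $(kl)^\lambda$ and, up to a factor, the sum kernels $k^\nu+l^\nu$. Let $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\R_+=(0,\infty)$, and write
\[
M_\kappa=M_\kappa[c]=\sum_{k\ge1}k^\kappa c_k,\qquad \Delta v_k=v_{k+1}-2v_k+v_{k-1}.
\]
The concentrations $c_k$ of clusters of size $k\ge1$ then solve
\begin{equation}\label{EDG}\tag{EDG}
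\dot c_k=\Delta(Ac)_k,\qquad A_k=\tfrac12\bigl(M_\mu[c]\,k^\nu+M_\nu[c]\,k^\mu\bigr).
\end{equation}
Set $\bar\nu=\max(1,\nu)$. A \emph{solution} is a sequence of non-negative, locally Lipschitz functions $c_k$ that satisfy the equation almost everywhere and for which $M_{\bar\nu}$ is locally bounded. Every initial datum with $0<M_{\bar\nu}<\infty$ has a unique solution on a maximal interval $[0,t^*)$, and the mass $\rho=M_1$ is conserved (Proposition~\ref{prop:wp}). We are interested in the average cluster size $\ell(t)=\rho/M_0[c(t)]$ and in the shape of $c(t)$ as $t\to t^*$.

The formal analysis in~\cite{BK} predicts self-similar behavior for all kernels~\eqref{e:kernel}, with gelation if $\mu+\nu>3$. Eichenberg and Schlichting~\cite{ES} confirmed this on the diagonal $\mu=\nu=\lambda$. They proved two-sided bounds for $\ell$ and weak convergence of the rescaled size distribution. For $\lambda\ge1$ their test functions have to vanish at the origin, and they conjectured that this restriction is unnecessary~\cite[Remark 1.5]{ES}. Their analysis starts from the fact that for $\mu=\nu$ a time-change removes the nonlinearity from~\eqref{EDG}.

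Off the diagonal, the results we know of concern existence. Esenturk~\cite{E} constructed global solutions for $\mu+\nu\le3$ and conjectured gelation beyond this range. Si and Giri~\cite{SG} weakened the assumptions on the initial data. They also proved gelation for kernels bounded below by a multiple of $k^2l^\mu+k^\mu l^2$ with $\mu>1$, a class that contains none of the kernels~\eqref{e:kernel}. A continuous version of the model is treated in~\cite{LS}. The long-time results in~\cite{EV,S} are about relaxation to non-trivial equilibria, which do not exist here.

In this work we prove the prediction of~\cite{BK} for the whole family~\eqref{e:kernel}. We use the abbreviations
\[
a=2-\nu,\qquad b=2-\mu,\qquad \delta=b-a=\nu-\mu,\qquad p_*=a/2 .
\]
Given $q_*>0$, the profile proposed in~\cite[(27)]{BK} is $g=-\cG'=x\,\cG/A_*$, where
\begin{equation}\label{e:profile}
A_*(x)=p_*x^\nu+q_*x^\mu,\qquad \cG(x)=\frac1Z\exp\Bigl(-\int_0^x\frac{y\dx y}{A_*(y)}\Bigr).
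\end{equation}
We write $m_\kappa=\int_0^\infty x^\kappa g\dx x$ and choose $Z$ such that $m_1=1$. The constant $q_*$ is fixed by the consistency condition
\begin{equation}\label{e:consistent}
p_*m_\nu=q_*m_\mu ,
\end{equation}
which has exactly one solution (Lemma~\ref{lem:profile}). The scaling function of a solution $c$ is
\begin{equation}\label{e:s}
s(t)=\Bigl(\int_0^tM_\mu[c(t')]\dx{t'}\Bigr)^{1/a}.
\end{equation}
For $\mu=\nu=\lambda$ we have $q_*=p_*$, and $g$ is the profile $g_\lambda$ of~\cite{ES}. The symbol $\sim$ means that the ratio of both sides tends to one.

\begin{thm}[Coarsening rates]\label{thm:rates}
Let $0\le\mu\le\nu<2$ and let $c$ be a maximal solution of~\eqref{EDG} with mass $\rho>0$. Set $\Lambda=\rho\,m_\mu/(2-\nu)$ and, if $\mu+\nu\ne3$, $\beta=(3-\mu-\nu)^{-1}$. Then, as $t\to t^*$,
\begin{equation}\label{e:momentlimit}
M_\kappa[c(t)]\sim\rho\,m_\kappa\,s(t)^{\kappa-1}\quad\text{for }0\le\kappa\le\bar\nu,\qquad\text{in particular}\quad \ell(t)\sim s(t)/m_0 ,
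\end{equation}
and the following holds.
\begin{enumerate}
\item If $\mu+\nu<3$, then $t^*=\infty$ and $s(t)\sim(\Lambda t/\beta)^\beta$.
\item If $\mu+\nu=3$, then $t^*=\infty$ and $\dot s(t)/s(t)\to\Lambda$.
\item If $\mu+\nu>3$, then $t^*<\infty$ and $s(t)\sim\bigl(\Lambda(t^*-t)/|\beta|\bigr)^\beta$. Gelation is complete, that is $\sum_{k\ge1}c_k(t)\to0$ as $t\to t^*$.
\end{enumerate}
\end{thm}

\begin{thm}[Self-similar behavior]\label{thm:main}
Under the same assumptions, the following limits hold as $t\to t^*$, with $s=s(t)$.
\begin{enumerate}
\item For every $R>0$,
\[
\max_{1\le k\le Rs}\,\Bigl|\frac{c_k(t)}{\rho\,s^{-2}g(k/s)}-1\Bigr|\to0 .
\]
\item For every $\kappa\in[0,\bar\nu]$,
\[
s^{1-\kappa}\sum_{k\ge1}k^\kappa\,\bigl|c_k(t)-\rho\,s^{-2}g(k/s)\bigr|\to0 .
\]
\item For every continuous $\varphi$ on $[0,\infty)$ with $|\varphi(x)|\le C(1+x)^{\bar\nu}$,
\[
s\sum_{k\ge1}\varphi(k/s)\,c_k(t)\to\rho\int_0^\infty\varphi\,g\dx x .
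\]
\end{enumerate}
\end{thm}

\begin{rem}
For $\mu=\nu$, statement (3) contains~\cite[Theorem 1.4]{ES} and proves the conjecture mentioned above, under the same assumptions on the initial data. Statements (1) and (2) strengthen that theorem further. Pointwise asymptotics were known from explicit formulas for $\mu=\nu\in\{0,1\}$, see~\cite[Section III]{BK} and~\cite[Appendix C]{ES}. We do not obtain a rate of convergence, and we do not treat the borderline $\nu=2$, where~\cite{BK} predicts algebraic tails or a breakdown of scaling.
\end{rem}

\subsection{Time-change and integrated tail}

We regard~\eqref{EDG} as the linear equation
\begin{equation}\label{DP}\tag{DP}
\dot c=\Delta v,\qquad v_k=A_kc_k,\quad v_0=0,\qquad A_k=p\,k^\nu+q\,k^\mu ,
\end{equation}
with time-dependent coefficients $p,q$ that are selected by the solution. We show that $s(t)\to\infty$ as $t\to t^*$ and use $\tau=\log s(t)$ as the new time. In this time, $c$ solves~\eqref{DP} with
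\begin{equation}\label{e:pq}
p(\tau)=p_*e^{a\tau},\qquad q(\tau)=p(\tau)\,M_\nu/M_\mu .
\end{equation}
The ratio $M_\nu/M_\mu$ is the nonlinearity that remains for $\mu<\nu$. A convenient unknown is the integrated tail $W_k=\sum_l(l-k)_+c_l$, which satisfies $\Delta W=c$ and
\begin{equation}\label{e:W}
\dot W=v=A\,\Delta W .
\end{equation}
Since $W$ is convex, larger coefficients produce a larger $W$. This is the classical convex-order comparison of diffusions, see Hajek~\cite{H}. The continuum form of~\eqref{e:W} is known in finance as Dupire's equation~\cite{D}.

We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Constants never depend on time or on the cluster size. They may depend on the exponents involved and, except in Section~\ref{Ss.wp}, on the solution.

\begin{thm}[Decay and continuity]\label{thm:reg}
Let $c$ be as in Theorem~\ref{thm:rates}. For $\tau\ge3$ and $k,l\ge0$,
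\[
v_k(\tau)\lesssim k\,e^{-\tau},\qquad |v_k(\tau)-v_l(\tau)|^2\lesssim|k-l|\,e^{-\tau},\qquad |\del_\tau\log q|\lesssim1 .
\]
\end{thm}

The linear bound on $v$ is what excludes concentration at the origin.

\subsection{Continuum equation and scaling solution}

Rescaled solutions accumulate at objects of the following type. For functions on $\R_+$ we write $M_\kappa[f]=\int_0^\infty x^\kappa f\dx x$.

\begin{defn}\label{def:eternal}
An \emph{eternal solution} consists of a continuous function $f\ge0$ on $\R\times\R_+$ and a function $q\approx e^{b\tau}$ on $\R$ with Lipschitz logarithm, such that:
\begin{enumerate}
\item $M_1[f(\tau)]=1$, and $M_\kappa[f(\tau)]\le C_\kappa e^{(\kappa-1)\tau}$ for all $\kappa\ge0$ and $\tau\in\R$;
\item the relations~\eqref{e:pq} hold with the moments of $f$;
\item the function $W(\tau,x)=\int_0^\infty(y-x)_+f(\tau,y)\dx y$ solves
\begin{equation}\label{CP}\tag{CP}
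\del_\tau W=A\,\del_x^2W,\qquad A=p\,x^\nu+q\,x^\mu .
\end{equation}
\end{enumerate}
\end{defn}

For $\xi\in\R$ we define the shifted scaling solution by
\[
f^\xi(\tau,x)=e^{-2(\tau+\xi)}g(e^{-\tau-\xi}x),\qquad p^\xi=p_*e^{a(\tau+\xi)},\qquad q^\xi=q_*e^{b(\tau+\xi)} .
\]
By~\eqref{e:profile} and~\eqref{e:consistent}, the associated $W^\xi$ and $A^\xi$ satisfy
\begin{equation}\label{e:J}
\del_\tau W^\xi=A^\xi f^\xi=-x\,\del_xW^\xi=:J^\xi,\qquad p^\xi M_\nu[f^\xi]=q^\xi M_\mu[f^\xi] .
\end{equation}
In particular, $(f^0,q^0)$ is an eternal solution.

\begin{thm}[Liouville theorem]\label{thm:liouville}
For $0\le\mu\le\nu<2$, the only eternal solution is $(f^0,q^0)$.
\end{thm}

For $\mu\le1$ the convex order yields a contraction. For $\mu>1$ both moments in the ratio $M_\nu/M_\mu$ increase with $W$, and the same estimate no longer contracts in the gelation regime. There we prove that the relative excess of $M_\kappa[f]$ over $M_\kappa[f^\xi]$ increases with $\kappa$, by a maximum principle in which $\kappa$ plays the role of the space variable.

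\subsection*{Outline}
Section~\ref{S.discrete} contains well-posedness, moment estimates and the proof of Theorem~\ref{thm:reg}. Section~\ref{S.liouville} is independent of it and proves Theorem~\ref{thm:liouville}. In Section~\ref{S.conv} we combine the two and obtain Theorems~\ref{thm:rates} and~\ref{thm:main}. The scheme of rescaling, compactness and identification of the limit is standard for nonlinear diffusions~\cite{KV} and is also that of~\cite{ES}.

\section{Analysis of discrete equations}\label{S.discrete}

\subsection{Well-posedness}\label{Ss.wp}

Let $p,q\ge0$ be measurable and locally bounded. Solutions of~\eqref{DP} are defined in the same way as for~\eqref{EDG}. If $\phi_0=0$ and $|\phi_k|+k|\phi_{k+1}-\phi_k|+k^2|\Delta\phi_k|\le Ck^{\bar\nu}$ for $k\ge1$, then
\begin{equation}\label{e:weak}
\frac{\mathrm d}{\mathrm dt}\sum_{k\ge1}\phi_kc_k=\sum_{k\ge1}v_k\,\Delta\phi_k .
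\end{equation}
Indeed, cutting off $\phi$ smoothly at $k\approx N$ changes the right-hand side by $O((p+q)N^{-a}M_{\bar\nu})$. From~\eqref{e:weak} we get the conservation of $M_1$ and equation~\eqref{e:W}. We also see that $M_\mu$ and $M_\nu$ are locally Lipschitz and monotone in time, because $k^\kappa$ is either convex or concave on $\N_0$.

We will use the following maximum principle. Let $Y$ be bounded above on $[t_0,t_1]\times\N_0$, with $\dot Y_k\le A_k\Delta Y_k$ for $k\ge1$. If $Y_0\le0$ and $Y(t_0)\le0$, then $Y\le0$. This follows from the comparison principle for finite cooperative systems, applied to $Y_k-\eps k$.

We need one result from~\cite[Theorem 1.7 and Corollary 2.9]{ES}, where it is derived from a weighted Nash inequality. For $\lambda\in[0,2)$, the solution of $\dot u=\Delta(k^\lambda u)$ with $u_k(0)=\mathbf 1_{k=1}$ satisfies
\begin{equation}\label{e:ES}
M_0[u(t)]\lesssim(1+t)^{-1/(2-\lambda)} .
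\end{equation}
The length scale of~\eqref{DP} is
\[
L(t_0,t)=\Bigl(1+\Bigl(\int_{t_0}^tp\Bigr)^{b/a}+\int_{t_0}^tq\Bigr)^{1/b},\qquad L(t)=L(0,t).
\]

\begin{lem}\label{lem:linear}
For every non-negative initial datum with $M_{\bar\nu}<\infty$, equation~\eqref{DP} has a unique solution. It satisfies
\begin{equation}\label{e:linmom}
M_0(t)\lesssim M_1/L(t),\qquad M_\kappa(t)\lesssim M_1L(t)^{\kappa-1}+M_\kappa(0)\quad\text{for }\kappa\ge1 .
\end{equation}
Moreover, if $Y$ is bounded above on $[t_0,t]\times\N_0$ with $\dot Y\le A\Delta Y$, $Y_0=0$ and $Y(t_0)\le1$, then
\begin{equation}\label{e:decay}
Y_k(t)\lesssim k/L(t_0,t).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness follows from the maximum principle for~\eqref{e:W}. For existence, we replace $A_k$ by $A_k\mathbf 1_{k\le N}$, which leaves a finite system with a non-negative solution. Choose a smooth $\varphi\approx x+x^\kappa$ with $\varphi(x)=x$ on $[0,2]$ and $|\varphi''|\lesssim x^{\kappa-2}$. Fix $t$, and put $L=L(t)$ and $\phi_k=L^\kappa\varphi(k/L)$. Since $\Delta\phi_k=0$ for $k\le L$, we have
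\[
A_k|\Delta\phi_k|\lesssim(pL^{-a}+qL^{-b})\,\phi_k,\qquad \int_0^t(pL^{-a}+qL^{-b})\le2 .
\]
Gronwall's lemma for $\sum\phi_kc_k$ gives the second bound in~\eqref{e:linmom}, uniformly in $N$. We pass to the limit by the Arzel\`a--Ascoli theorem and Fatou's lemma.

For~\eqref{e:decay}, take $u$ from~\eqref{e:ES} with $\lambda=\nu$ and set $V_k(t)=\sum_l\min(k,l)\,u_l(\int_{t_0}^tp)$. Then $V_k(t_0)=1$ for $k\ge1$, and concavity in $k$ gives $\dot V=pk^\nu\Delta V\ge A\Delta V$. Hence
\[
Y_k(t)\le V_k(t)\lesssim k\Bigl(1+\int_{t_0}^tp\Bigr)^{-1/a}.
\]
The same argument with $\lambda=\mu$ and $q$ in place of $p$ completes the proof of~\eqref{e:decay}. The choice $Y=1-W/M_1$, for which $Y_1=M_0/M_1$, yields the bound on $M_0$.
\end{proof}

\begin{prop}\label{prop:wp}
For every non-negative initial datum with $0<M_{\bar\nu}<\infty$, equation~\eqref{EDG} has a unique maximal solution. If $t^*<\infty$, then $M_{\bar\nu}$ is unbounded on $[0,t^*)$.
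\end{prop}

\begin{proof}
Consider the map $(p,q)\mapsto\frac12(M_\mu[c],M_\nu[c])$, where $c$ solves~\eqref{DP}. Let $B$ be a large multiple of $M_{\bar\nu}(0)$ and $T\le1/B$. By~\eqref{e:linmom}, the map preserves the set $\{0\le p,q\le B\}$ in $L^\infty(0,T)^2$. For two pairs of coefficients in this set, the bounded function $Y=|W-\tilde W|$ satisfies
\[
\dot Y\le A\Delta Y+|A-\tilde A|\,\tilde c,\qquad Y_0=0,\qquad Y(0)=0 .
\]
We test with $\phi_k=k^{\nu-2}(1+k/N)^{-4}$ for $k\ge1$, and $\phi_0=0$. Since $|\Delta(A\phi)|\lesssim B\phi$ uniformly in $N\ge1$, Gronwall's lemma and $N\to\infty$ give
\[
\sum_{k\ge1}k^{\nu-2}Y_k(t)\lesssim B\int_0^t\bigl(|p-\tilde p|+|q-\tilde q|\bigr).
\]
Because $M_\kappa=M_1+\sum_{k\ge1}W_k\Delta(k^\kappa)$, the left-hand side controls the differences of $M_\mu$ and of $M_\nu$. So the map is a contraction for some $T$ that depends only on $B$. This gives local existence, uniqueness and the continuation criterion.
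\end{proof}

\subsection{Moment estimates}

From now on, $c$ is a maximal solution of~\eqref{EDG}. For $\eps>0$ we split $c(0)$ into two non-negative parts. The first is non-zero with finite support, and the second has $M_{\bar\nu}\le\eps$. Evolving both by~\eqref{DP}, with the coefficients of $c$, gives a decomposition $c=c'+c''$.

\begin{prop}\label{prop:moments}
We have $s(t)\to\infty$ as $t\to t^*$. Once $s=s(t)\ge1$,
\begin{gather}
M_\kappa[c]\approx s^{\kappa-1}\qquad\text{for }0\le\kappa\le\bar\nu,\label{e:mom}\\
M_{\bar\nu}[c'']\le C\eps\,s^{\bar\nu-1},\qquad M_\kappa[c']\le C_\kappa s^{\kappa-1}+C_{\kappa,\eps}\qquad\text{for }\kappa\ge1,\label{e:split}
\end{gather}
where $C$ and $C_\kappa$ do not depend on $\eps$.
\end{prop}

\begin{proof}
We work in the original time, so $p=M_\mu/2$ and $q=M_\nu/2$. We first prove the estimates with $L$ in place of $s$, for all $t<t^*$. The upper bounds follow from~\eqref{e:linmom} and H\"older's inequality. The lower bounds then follow from
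\[
\rho^\kappa\le M_0^{\kappa-1}M_\kappa\quad(\kappa\ge1),\qquad M_1[c']^{2-\kappa}\le M_\kappa[c]\,M_2[c']^{1-\kappa}\quad(\kappa<1).
\]
If $L$ were bounded, then $t^*=\infty$ by Proposition~\ref{prop:wp}, and $p\gtrsim1$. This contradicts $\int_0^tp\le L^a$, so $L\to\infty$. Finally, $q\approx L^\delta p$ implies $\frac{\mathrm d}{\mathrm dt}L^b\lesssim L^\delta p$, which means $\frac{\mathrm d}{\mathrm dt}L^a\lesssim p$. Since $s^a=2\int_0^tp$, we conclude that $s\lesssim L\lesssim1+s$.
\end{proof}

\subsection{Decay and continuity: Proof of Theorem~\ref{thm:reg}}

We pass to the time $\tau=\log s\ge0$. By~\eqref{e:pq} and~\eqref{e:mom}, $q\approx e^{b\tau}$. The function $v$ solves
\begin{equation}\label{e:v}
\del_\tau v=A\Delta v+rv,\qquad r_k=\del_\tau\log A_k=a+\frac{qk^\mu}{A_k}\,\del_\tau\log\frac{M_\nu}{M_\mu}.
\end{equation}
Let $H=a+|\del_\tau\log M_\mu|+|\del_\tau\log M_\nu|$. Then
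\begin{equation}\label{e:H}
|r_k|\le H,\qquad |r_{k+1}-r_k|\lesssim H/k,\qquad \int_\tau^{\tau+1}H\lesssim1 .
\end{equation}
The last bound holds because both moments are monotone and satisfy~\eqref{e:mom}.

\emph{Step 1: Continuity.} We use a hierarchy of energies in the spirit of~\cite{N,ES}. In this step we may replace $c$ by $c'$, since the constants will not depend on $\eps$ and $c'\to c$ pointwise as $\eps\to0$. All moments are then finite, which justifies the summations by parts. With $U_k=\sum_{l\ge k}c_l$, let
\[
E_0=\sum_{k\ge1}U_k^2,\qquad E_1=\sum_{k\ge1}A_kc_k^2,\qquad E_2=\sum_{k\ge0}(v_{k+1}-v_k)^2 .
\]
From $\del_\tau U_k=v_{k-1}-v_k$ and~\eqref{e:v} we obtain
\begin{gather*}
\del_\tau E_0=-2E_1,\qquad \del_\tau E_1\le-2E_2+HE_1,\\
\del_\tau E_2\le2\sum_{k\ge0}(v_{k+1}-v_k)\bigl((rv)_{k+1}-(rv)_k\bigr)\lesssim HE_2 .
\end{gather*}
The last estimate uses~\eqref{e:H} and Hardy's inequality $\sum_{k\ge1}v_k^2/k^2\le4E_2$. In particular, $E_i(\tau)\lesssim\int_{\tau-1}^\tau E_i$ for $i=1,2$ and $\tau\ge1$. Starting from $E_0\le M_0M_1\lesssim e^{-\tau}$, we get $E_1\lesssim e^{-\tau}$ for $\tau\ge1$, and then $E_2\lesssim e^{-\tau}$ for $\tau\ge2$. The Cauchy--Schwarz inequality gives the continuity estimate for $\tau\ge2$.

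\emph{Step 2: Decay.} Fix $\tau_0\ge2$. By Step 1 and $v_0=0$, we have $v_k(\tau_0)\le C(1+ke^{-\tau_0})$. Hence~\eqref{e:decay} applies to
\[
Y_k(\tau)=C^{-1}\exp\Bigl(-\int_{\tau_0}^\tau H\Bigr)v_k(\tau)-ke^{-\tau_0}.
\]
Since $L(\tau_0,\tau_0+1)\gtrsim e^{\tau_0}$, this gives $v_k(\tau_0+1)\lesssim ke^{-\tau_0}$.

\emph{Step 3: The coefficient $q$.} We have $\sum v_k=2pM_\nu\lesssim e^\tau$. For $\kappa\in\{\mu,\nu\}$ with $\kappa>0$ and $\tau\ge3$, identity~\eqref{e:weak} and Step 2 yield
\[
|\del_\tau M_\kappa|\lesssim\sum_{k\le e^\tau}k^{\kappa-1}e^{-\tau}+e^{(\kappa-2)\tau}\sum_{k>e^\tau}v_k\lesssim e^{(\kappa-1)\tau}.
\]
The same bound holds for $\kappa=0$, because $\del_\tau M_0=-v_1$. Thus $H\lesssim1$ for $\tau\ge3$. This bounds both $r$ and $\del_\tau\log q$. \qed

\section{Analysis of the continuum equation}\label{S.liouville}

\subsection{The profile and the convex order}

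\begin{lem}\label{lem:profile}
There is exactly one $q_*>0$ for which~\eqref{e:consistent} holds.
\end{lem}

\begin{proof}
For $\mu=\nu$ the condition reads $q_*=p_*$. For $\mu<\nu$ we substitute $x=x_*y$ with $x_*^\delta=q_*/p_*$, and set $\theta=x_*^a/p_*$. Then~\eqref{e:consistent} becomes
\[
\int_0^\infty y\,\frac{y^\delta-1}{y^\delta+1}\,\exp\Bigl(-\theta\int_1^y\frac{u\dx u}{u^\mu+u^\nu}\Bigr)\dx y=0 .
\]
The left-hand side is continuous and strictly decreasing in $\theta$. It tends to $+\infty$ as $\theta\to0$ and to $-\infty$ as $\theta\to\infty$.
\end{proof}

For the rest of this section, $(f,q)$ is an eternal solution, and constants may also depend on $\xi$. The difference $w=W-W^\xi$ solves
\begin{equation}\label{e:w}
\del_\tau w=A\,\del_x^2w+S,\qquad S=(A-A^\xi)f^\xi .
\end{equation}
The inequalities $0\le1-W\le xM_0$ and $0\le W\le x^{-l}M_{l+1}$ show that
\begin{equation}\label{e:wbound}
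|w(\tau,x)|\le C_l\min(y,y^{-l})\qquad\text{for all }l\ge0,\quad\text{where }y=xe^{-\tau}.
\end{equation}
The moments are recovered from $W$ by $M_0=\lim_{x\to0}(1-W)/x$ and
\begin{equation}\label{e:MW}
M_\kappa=\kappa(\kappa-1)\int_0^\infty x^{\kappa-2}\bigl(W-\mathbf 1_{\kappa<1}\bigr)\dx x\qquad\text{for }\kappa>0,\ \kappa\ne1 .
\end{equation}
So $M_\kappa$ increases with $W$ if $\kappa>1$, and decreases if $\kappa<1$.

\begin{lem}[Comparison]\label{lem:comparison}
If $p\le p^\xi$ and $q\le q^\xi$ on $\R$, then $W\le W^\xi$. The same holds with all three inequalities reversed.
\end{lem}

\begin{proof}
We treat the first case. In the second, replace $w$ by $-w$. In the variables $(\tau,y)$, equation~\eqref{e:w} gives
\[
\del_\tau w\le\cL w:=\tilde A\,\del_y^2w+y\,\del_yw,\qquad \tilde A\approx y^\mu+y^\nu .
\]
Let $\phi_0(y)=\int_0^y\exp(-C_0u^b)\dx u$. For large $C_0$ we have $\cL\phi_0\le-y\phi_0'$. Since $\nu<2$, there is $y_0$ such that $\cL y^{-1}\le-\frac12y^{-1}$ for $y\ge y_0$. Define $\phi=\phi_0$ on $(0,y_0]$ and $\phi=y_0\phi_0(y_0)/y$ on $[y_0,\infty)$. Then $\cL\phi\le-\eps\phi$ away from $y_0$, for some $\eps>0$.

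By~\eqref{e:wbound}, $w\le C\phi$ at all times. For any $\tau_0$, the function $w-Ce^{-\eps(\tau-\tau_0)}\phi$ tends to zero as $y\to0$ and as $y\to\infty$, uniformly in $\tau\ge\tau_0$. It cannot have a spatial maximum at $y_0$, where $\phi'$ jumps downwards. By the maximum principle it is non-positive for $\tau\ge\tau_0$. Letting $\tau_0\to-\infty$ gives $w\le0$.
\end{proof}

\subsection{Complete monotonicity}

In this subsection and the next we assume that
\begin{equation}\label{e:hyp}
1<\mu<\nu<2,\qquad \xi<0,\qquad q/p\ge q^\xi/p^\xi\quad\text{on }\R .
\end{equation}
Thus $0<a<b<1$. We write $J=J^\xi$ and set
\[
\sigma_a=p/p^\xi=e^{-a\xi},\qquad \sigma_b=q/q^\xi,\qquad \chi=q^\xi x^\mu/A^\xi .
\]
Then $\sigma_b\ge\sigma_a>1$, and the source in~\eqref{e:w} is
\begin{equation}\label{e:S}
S=\bigl(\sigma_a-1+(\sigma_b-\sigma_a)\chi\bigr)J .
\end{equation}

A smooth function $F$ on $\R_+$ is completely monotone if $(-\del_r)^nF\ge0$ for all $n\ge0$. By Bernstein's theorem, this holds if and only if $F$ is the Laplace transform of a non-negative measure. The class is closed under sums and products. It is also closed under $F\mapsto F\circ\Theta$ if $\Theta>0$ and $\Theta'$ is completely monotone~\cite[Chapters 1 and 3]{SSV}.

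\begin{lem}\label{lem:CM}
Under~\eqref{e:hyp}, the functions $J/x$ and $w/x$ are completely monotone in the variable $r=x^b$, for every $\tau$.
\end{lem}

\begin{proof}
Let $\gamma=\delta/b\in(0,1)$. The function $\chi=q^\xi/(q^\xi+p^\xi r^\gamma)$ is completely monotone, and $J/x$ is a positive multiple of $\exp(-(bq^\xi)^{-1}\int_0^r\chi)$. Hence $J/x$ and $S/x$ are completely monotone. With $\alpha=1+1/b$, the function $F(\tau,r)=w/x$ solves
\begin{equation}\label{e:F}
\del_\tau F=b^2(q\,\cD_0+p\,\cD_\gamma)F+S/x,\qquad \cD_\theta=r^{1+\theta}\del_r^2+\alpha r^\theta\del_r .
\end{equation}

\emph{Step 1: Derivative bounds.} We claim that $F_n=(-\del_r)^nF$ satisfies
\begin{equation}\label{e:Fn}
|F_n(\tau,r)|\le C_{n,l}\,e^{-\tau}r^{-n}(1+re^{-b\tau})^{-l}\qquad\text{for all }n,l\ge0 .
\end{equation}
All assumptions are invariant, with the same constants, under the rescaling $w\mapsto w(\tau+\tau_0,e^{\tau_0}x)$. So it suffices to take $\tau=0$. In the variable $\zeta=\log x$, the equation reads
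\[
\del_\tau F=x^{-2}A\,(\del_\zeta^2F+\del_\zeta F)+S/x .
\]
Around $\zeta_0=\log x_0$ we use the cylinder
\[
\{|\zeta-\zeta_0|<1,\ -x_0^b<\tau\le0\}\ \text{ if }x_0\le1,\qquad \{|\zeta-\zeta_0|<x_0^{-a/2},\ -1<\tau\le0\}\ \text{ if }x_0>1 .
\]
After rescaling it to unit size, the equation is uniformly parabolic. The coefficients and each of their spatial derivatives are bounded and Lipschitz, uniformly in $x_0$. The corresponding norms of $S/x$ are $O((1+x_0)^{-l})$ for every $l$, and by~\eqref{e:wbound} so is $\sup|F|$. The interior Schauder estimates~\cite[Chapter 3]{F} show that every spatial derivative of $F$ exists, is a classical solution of the differentiated equation, and is bounded at the top center of the unit cylinder by these norms. Undoing the rescaling costs at most a power of $1+x_0$. This proves~\eqref{e:Fn}.

\emph{Step 2: Induction.} Let $n\ge0$ and suppose that $F_i\ge0$ for all $i<n$. Let $\theta\in\{0,\gamma\}$. We have $(-\del_r)^ir^{1+\theta}\ge0$ for $i\ge2$, and $(-\del_r)^ir^\theta\le0$ for $i\ge1$. By the Leibniz rule, the lower derivatives of $F$ therefore enter $(-\del_r)^n\cD_\theta F$ with non-negative coefficients. Hence $(-\del_r)^n\cD_\theta F\ge\cD_{\theta,n}F_n$, where
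\[
\cD_{\theta,n}=r^{1+\theta}\del_r^2+\bigl(\alpha+n(1+\theta)\bigr)r^\theta\del_r+\Bigl(\tbinom n2\theta(1+\theta)+n\alpha\theta\Bigr)r^{\theta-1}.
\]
By~\eqref{e:F} and Kato's inequality, the negative part $F_n^-=\max(-F_n,0)$ satisfies
\[
\del_\tau F_n^-\le b^2(q\,\cD_{0,n}+p\,\cD_{\gamma,n})F_n^-
\]
in distributions. Let $N=n+\alpha-1-\gamma=n+(1-\delta)/b$, so that $N>n$. For the formal adjoints one computes
\[
\cD_{0,n}^*r^N=-\gamma Nr^{N-1}\le0,\qquad \cD_{\gamma,n}^*r^N=-\tbinom n2\gamma(1-\gamma)\,r^{N+\gamma-1}\le0 .
\]
We test with $r^N$, cut off smoothly at $r\approx\eps$ and $r\approx1/\eps$. By~\eqref{e:Fn}, the cutoff errors are $O(\eps^{N-n})$, locally uniformly in time. It follows that $I(\tau)=\int_0^\infty r^NF_n^-\dx r$ is non-increasing. On the other hand, \eqref{e:Fn} gives
\[
I(\tau)\lesssim e^{-\tau+b(N-n+1)\tau}=e^{a\tau}\to0\qquad\text{as }\tau\to-\infty .
\]
Hence $I=0$ and $F_n\ge0$.
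\end{proof}

\subsection{A maximum principle for moments}

For $z>-1$ we define the normalized Mellin transform
\[
\hat w(\tau,z)=\frac1{\Gamma((1+z)/b)}\int_0^\infty x^{z-1}w(\tau,x)\dx x ,
\]
and likewise $\hat J$ and $\hat S$. Gamma factors of this kind are familiar from intertwining relations for self-similar Markov semigroups, see~\cite{PS}. The transform of $xe^{-\lambda x^b}$ is $b^{-1}\lambda^{-(1+z)/b}$. So Lemma~\ref{lem:CM}, Bernstein's theorem and H\"older's inequality show that $\hat w$ and $\hat J$ are log-convex in $z$.

\begin{prop}\label{prop:mellin}
Assume~\eqref{e:hyp}, and for $z\in(0,1]$ let
\[
n_z(\tau)=\frac{M_{1+z}[f(\tau)]}{M_{1+z}[f^\xi(\tau)]}-1 .
\]
Then $\inf_\tau n_z(\tau)>0$ for each $z$, and $z\mapsto n_z(\tau)/(ze^{-z})$ is non-decreasing for each $\tau$.
\end{prop}

\begin{proof}
By~\eqref{e:J} and~\eqref{e:MW}, $n_z=z\,\hat w/\hat J$. Let $\xi_1=\xi\delta/b\in(\xi,0)$. Then $p\ge p^{\xi_1}$ and $q\ge\sigma_aq^\xi=q^{\xi_1}$, so Lemma~\ref{lem:comparison} gives $w\ge W^{\xi_1}-W^\xi>0$. Together with~\eqref{e:wbound}, this shows that $\hat w\approx e^{z\tau}$ for $\tau\in\R$, locally uniformly in $z>-1$. Since $e^{-z\tau}\hat J$ does not depend on $\tau$, the first claim follows.

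In the rest of the proof, primes denote derivatives in $z$. We set
\[
\eta=\hat w'/\hat w,\qquad \bar\eta=\hat J'/\hat J,\qquad d=\bar\eta-\eta .
\]
By log-convexity, $\eta$ and $\bar\eta$ are non-decreasing in $z$, and $d$ is bounded on $\R\times[0,1]$. Moreover $\del_\tau\bar\eta=1$. The second claim amounts to
\[
d^*:=\sup_{\R\times[0,1]}d\le1 .
\]

\emph{Step 1: The equation for $\eta$.} The index $j$ runs over $\{a,b\}$. We put $\bar p_a=p^\xi$ and $\bar p_b=q^\xi$, so that $A=\sum_j\sigma_j\bar p_jx^{2-j}$. Let
\[
G_j(z)=b\,\frac{\Gamma((1+z+b-j)/b)}{\Gamma((1+z)/b)},\qquad h_j=G_j'/G_j .
\]
For $z>b-1$ we transform~\eqref{e:w} and integrate by parts twice. The boundary terms vanish by~\eqref{e:wbound}, and because $\del_xw$ is bounded and decays faster than any power. This gives
\[
\del_\tau\hat w(z)=\sum_j\sigma_j\bar p_j\,(z-j)\,G_j(z)\,\hat w(z-j)+\hat S(z).
\]
Consequently, for $z\in[0,1]$ the function $\eta$ is $C^1$ in $\tau$, and
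\begin{gather}
\del_\tau\eta(z)=\sum_j\sigma_j\bar p_jG_j(z)\frac{\hat w(z-j)}{\hat w(z)}\,B_j+\frac{\hat S'-\eta\hat S}{\hat w},\label{e:eta}\\
B_j=1+(z-j)\bigl(h_j(z)-\eta(z)+\eta(z-j)\bigr).\notag
\end{gather}
We have $h_b=0$, and we write $h=h_a$. The digamma function $\psi$ is concave, with $\psi(x+1)=\psi(x)+1/x$ and $\psi'(x)\ge1/x$. Hence, for $z\ge0$,
\begin{equation}\label{e:h}
h(z)\le h(0)=1-\frac1b\Bigl(\psi\bigl(\tfrac1b+1\bigr)-\psi\bigl(\tfrac1b+1-\tfrac ab\bigr)\Bigr)\le1-\frac a{b(1+b)}\le1-\frac a2 .
\end{equation}

\emph{Step 2: Identities for the profile.} Let $z\in[0,1]$. Denote by $\omega_b(z)$ and $\omega_a(z)=1-\omega_b(z)$ the means of $\chi$ and $1-\chi$ under the probability measure proportional to $x^{z-1}J\dx x$. From~\eqref{e:J} and one integration by parts,
\begin{equation}\label{e:omega}
\omega_j(z)=\frac{\bar p_jM_{1+z-j}[f^\xi]}{\int_0^\infty x^{z-1}J\dx x}=\bar p_jG_j(z)\frac{\hat J(z-j)}{\hat J(z)} .
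\end{equation}
Since $1-\chi$ increases with $x$, we have $\omega_a'\ge0$. The last identity in~\eqref{e:J} says that $\omega_a(1)=\omega_b(1)$. Therefore $\omega_a\le\omega_b$ on $[0,1]$. Put
\[
u=\omega_a'/\omega_a\ge0,\qquad D_j=\bar\eta(z)-\bar\eta(z-j)\ge0 .
\]
The logarithmic derivative of~\eqref{e:omega} is $\omega_j'/\omega_j=h_j-D_j$, which gives
\begin{equation}\label{e:D}
D_a=h-u,\qquad \omega_bD_b=\omega_au,\qquad\text{and hence}\qquad 0\le u\le h,\qquad 0\le D_j\le1 .
\end{equation}

\emph{Step 3: An elementary inequality.} Define
\[
B_b^0=1-(z-b)_+D_b,\qquad B_a^0=\begin{cases}1+(z-a)u,&z\ge a,\\ 1-ah,&z<a.\end{cases}
\]
Both numbers are at least $c_0=\min(b,1-a)>0$. We claim that
\begin{equation}\label{e:Sigma}
\Sigma:=\sum_j\omega_j\,e^{j(1-D_j)}B_j^0\ge1\qquad\text{for }z\in[0,1].
\end{equation}
For $z\ge a$ we bound the exponentials below by one. By~\eqref{e:D},
\[
\Sigma\ge1+\bigl(z-a-(z-b)_+\bigr)\omega_au\ge1 .
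\]
For $z<a$ we use $e^x\ge1+x$, \eqref{e:D} and $\omega_b\ge\omega_a$, and obtain
\[
\frac{\Sigma-1}{\omega_a}\ge b(1-u)+\bigl(1+a(1-h+u)\bigr)(1-ah)-1 .
\]
The right-hand side decreases in $u$. At $u=h$ it equals $(a+b)(1-h)-a^2h$, which is non-negative by~\eqref{e:h}. This proves~\eqref{e:Sigma}.

\emph{Step 4: Conclusion.} Suppose that $d^*>1$. Choose $0<\eps<\min(c_0,d^*-1)$ so small that
\[
\vartheta:=(1-\eps/c_0)\,e^{a(d^*-1-\eps)}>1 .
\]
Let $(\tau,z)\in\R\times[0,1]$ be any point at which $d\ge d^*-\eps$. We estimate the terms of~\eqref{e:eta} there.

By~\eqref{e:S}, $\hat S=(\sigma_a-1+(\sigma_b-\sigma_a)\omega_b)\hat J$. Thus $\hat S'/\hat S\ge\bar\eta-D_b\ge\bar\eta-1\ge\eta$, and the source term is non-negative.

Next we bound $B_j$. If $z\ge j$, then $z-j\in[0,1]$ and
\[
\eta(z)-\eta(z-j)=D_j-d(z)+d(z-j)\le D_j+\eps .
\]
If $z<j$, the factor $z-j$ is negative, and we use $\eta(z)-\eta(z-j)\ge0$ instead. In both cases $B_j\ge B_j^0-\eps\ge(1-\eps/c_0)B_j^0>0$.

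Finally, log-convexity gives
\[
\frac{\hat w(z-j)}{\hat w(z)}\ge e^{-j\eta(z)}=e^{j(d-D_j)}e^{-j\bar\eta(z-j)}\ge e^{j(d-D_j)}\frac{\hat J(z-j)}{\hat J(z)} .
\]
We insert these bounds into~\eqref{e:eta} and use $\sigma_j\ge1$, \eqref{e:omega} and~\eqref{e:Sigma}. The result is $\del_\tau\eta\ge\vartheta\Sigma\ge\vartheta$.

We have shown that $\del_\tau d\le1-\vartheta<0$ wherever $d\ge d^*-\eps$. Starting from one such point and going backwards in time at fixed $z$, the function $d$ therefore grows at least linearly. This contradicts its boundedness.
\end{proof}

\subsection{Liouville theorem: Proof of Theorem~\ref{thm:liouville}}

It suffices to show that $W=W^0$. If $\mu=\nu$, then $q=p=q^0$ and Lemma~\ref{lem:comparison} applies. So let $\mu<\nu$.

\emph{The case $\mu\le1$.} Let $\xi=b^{-1}\sup_\tau|\log(q/q^0)|$, which is finite. Lemma~\ref{lem:comparison} gives $W^{-\xi}\le W\le W^\xi$. By~\eqref{e:MW},
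\[
\bigl|\log\bigl(M_\kappa[f]/M_\kappa[f^0]\bigr)\bigr|\le|\kappa-1|\,\xi\qquad\text{for }\kappa\ge0 .
\]
Hence~\eqref{e:pq} implies $b\,\xi\le(|\mu-1|+|\nu-1|)\,\xi$. The factor on the right equals $\nu-\mu$ or $2-\mu-\nu$. Both are smaller than $b=2-\mu$, because $0<\nu<2$. Thus $\xi=0$.

\emph{The case $\mu>1$.} Since $q\approx e^{b\tau}$, there is a largest $\xi\le0$ such that $q/p\ge q^\xi/p^\xi$ on $\R$. Suppose that it is negative. The function $ze^{-z}$ is strictly increasing on $(0,1]$. So Proposition~\ref{prop:mellin} gives $n_{1-a}\ge\vartheta\,n_{1-b}$ with a constant $\vartheta>1$, and $\inf_\tau n_{1-b}>0$. By~\eqref{e:pq} and~\eqref{e:J},
\[
\inf_\tau\frac{q/p}{q^\xi/p^\xi}=\inf_\tau\frac{1+n_{1-a}}{1+n_{1-b}}>1 ,
\]
which contradicts the maximality of $\xi$.

Therefore~\eqref{e:hyp} holds for every $\xi<0$. We let $\xi\uparrow0$ in Proposition~\ref{prop:mellin}. With $n_z$ now defined for $\xi=0$, we obtain
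\[
W\ge W^0,\qquad 0\le n_{1-a}\le(1-a)e^a\,n_1 .
\]
Integrating~\eqref{CP} in $x$ gives $\del_\tau M_2[f]=2\int Af\dx x=4pM_\nu[f]$. In the same way, $M_2[f^0]=\del_\tau M_2[f^0]=4pM_\nu[f^0]$. Hence
\[
\del_\tau n_1=n_{1-a}-n_1\le-\bigl(1-(1-a)e^a\bigr)n_1 .
\]
Here $(1-a)e^a<1$, and $n_1$ is non-negative and bounded on all of $\R$. This forces $n_1=0$. Thus $\int(W-W^0)\dx x=0$, and $W=W^0$. \qed

\section{Convergence to self-similarity}\label{S.conv}

\subsection{Scaling limit from discrete to continuum}

We return to the solution $c$ in the time $\tau$, and interpolate $v$ linearly between the integers. For large $T$ we define
\begin{gather*}
v^T(\tau,x)=\rho^{-1}v(T+\tau,e^Tx),\qquad q_T(\tau)=e^{-bT}q(T+\tau),\\
\fm^T(\tau)=\rho^{-1}e^T\sum_{k\ge1}c_k(T+\tau)\,\delta_{ke^{-T}} ,
\end{gather*}
where $\delta_x$ is the Dirac measure at $x$.

\begin{prop}\label{prop:limit}
As $T\to\infty$, we have $v^T\to J^0$ locally uniformly on $\R\times[0,\infty)$, and $q_T\to q^0$ locally uniformly on $\R$. Moreover, $\int\varphi\dx{\fm^T(0)}\to\int\varphi\,g\dx x$ for every $\varphi$ as in Theorem~\ref{thm:main}~(3).
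\end{prop}

\begin{proof}
All bounds below are locally uniform in $\tau$. By Theorem~\ref{thm:reg}, $v^T\lesssim x$, and $v^T$ is uniformly H\"older continuous in $x$. For $\phi\in C_c^\infty(\R_+)$ and $\phi_k=\phi(ke^{-T})$, equation~\eqref{e:v} gives
\[
\del_\tau\Bigl(e^{-T}\sum_k\phi_kv_k\Bigr)=e^{-T}\sum_k\bigl(\Delta(A\phi)_k+r_k\phi_k\bigr)v_k=O(1)
\]
at time $T+\tau$. Taking mollifiers for $\phi$ and using the H\"older bound, we see that $v^T$ is equicontinuous in time as well. The functions $\log q_T$ are uniformly Lipschitz. So every sequence $T\to\infty$ has a subsequence along which $v^T\to v^\infty$ and $q_T\to q_\infty$ locally uniformly. We set $f=v^\infty/(px^\nu+q_\infty x^\mu)$ and show that $(f,q_\infty)$ is an eternal solution.

The mass of $\fm^T$ at $x=ke^{-T}$ is $e^{-T}v^T/(px^\nu+q_Tx^\mu)$. Hence $\fm^T\to f\dx x$ vaguely on $\R_+$, and $\fm^T((0,x])\lesssim x^b$. By~\eqref{e:split},
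\begin{equation}\label{e:tight}
\limsup_{T\to\infty}\int_{(R,\infty)}x^{\bar\nu}\dx{\fm^T}\lesssim R^{\bar\nu-2}+\eps\qquad\text{for every }\eps>0 .
\end{equation}
Since $\bar\nu<2$, it follows that $\int\varphi\dx{\fm^T}\to\int\varphi f\dx x$ for all $\varphi$ as in the statement. In particular, $M_1[f]=1$, $M_0[f]\le Ce^{-\tau}$, and~\eqref{e:pq} passes to the limit. For $\kappa\ge2$, the bounds~\eqref{e:split} give
\[
\int_0^Rx^\kappa f\dx x\le C_\kappa e^{(\kappa-1)\tau}+C\eps R^{\kappa-\bar\nu}e^{(\bar\nu-1)\tau},
\]
with constants independent of $\tau$. We let $\eps\to0$ and then $R\to\infty$. With H\"older's inequality, this yields all moment bounds in Definition~\ref{def:eternal}. Finally, by~\eqref{e:W} the function $\int(y-x)_+\dx{\fm^T(y)}$ has time derivative $v^T(\tau,x)$. In the limit this is~\eqref{CP}.

By Theorem~\ref{thm:liouville}, $(f,q_\infty)=(f^0,q^0)$, and so $v^\infty=J^0$. The limit does not depend on the subsequence, so the whole family converges.
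\end{proof}

\subsection{Self-similar behavior: Proof of Theorem~\ref{thm:main}}

We take $T=\log s(t)$. Statement (3) is contained in Proposition~\ref{prop:limit}.

For (1), recall that $c_k=v_k/A_k$ and $g=x\,\cG/A_*$. Since $q_T(0)\to q_*$, we have $A_k\sim s^2A_*(k/s)$ uniformly in $k\ge1$. The function $\cG$ is continuous and positive on $[0,R]$, so it suffices to prove that
\begin{equation}\label{e:ratio}
\max_{1\le k\le Re^T}\Bigl|\frac{e^Tv_k(T)}{\rho k}-\cG(ke^{-T})\Bigr|\to0 .
\end{equation}
Fix $\eps\in(0,1)$, and let $N=\lceil\eps e^T\rceil$ and $h=\eps^{b/2}$. Since $J^0(\tau,x)=xe^{-\tau}\cG(xe^{-\tau})$, Proposition~\ref{prop:limit} covers the range $k\ge N$. For the remaining range we consider, for either sign,
\[
Y_k(\tau)=\pm\bigl(\rho^{-1}e^Tv_k(\tau)-\cG(0)\,k\bigr),\qquad T-h\le\tau\le T,\quad 0\le k\le N .
\]
There is a constant $C_1$, independent of $\eps$, such that for large $T$
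\[
\del_\tau Y\le A\Delta Y+C_1k,\qquad Y_k\le C_1k,\qquad Y_0=0,\qquad Y_N\le C_1hN .
\]
The first two bounds follow from~\eqref{e:v} and Theorem~\ref{thm:reg}. The last follows from Proposition~\ref{prop:limit} and $|\cG(x)-\cG(0)|\lesssim x^b$. We compare $Y$ with
\[
\bar Y_k(\tau)=k\Bigl(C_1h+C_1\frac{T-\tau}h+C_2\frac{N^b-k^b}{h\,e^{bT}}\Bigr).
\]
Since $A_k\Delta(k^{1+b})\gtrsim e^{bT}k$, we have $\del_\tau\bar Y\ge A\Delta\bar Y+C_1k$ for a large $C_2$ independent of $\eps$. Also $\bar Y\ge Y$ for $\tau=T-h$ and for $k\in\{0,N\}$. By the maximum principle, $Y_k(T)\le\bar Y_k(T)\lesssim hk$. So the upper limit of the left-hand side of~\eqref{e:ratio} is $O(\eps^{b/2})$, and (1) follows as $\eps\to0$.

For (2), we split the sum at $k=Rs$. By (1) and~\eqref{e:mom}, the part with $k\le Rs$ tends to zero. By~\eqref{e:tight} and the decay of $g$, the upper limit of the other part tends to zero as $R\to\infty$. \qed

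\subsection{Coarsening rates: Proof of Theorem~\ref{thm:rates}}

Theorem~\ref{thm:main}~(3) with $\varphi=1$ and $\varphi=x^\kappa$ gives~\eqref{e:momentlimit}. By~\eqref{e:s},
\[
\dot s=a^{-1}s^{1-a}M_\mu\sim\Lambda\,s^{\mu+\nu-2}\qquad\text{as }t\to t^* .
\]
Thus $\frac{\mathrm d}{\mathrm dt}\log s\to\Lambda$ if $\mu+\nu=3$, and $\frac{\mathrm d}{\mathrm dt}s^{1/\beta}\to\Lambda/\beta$ otherwise. By Proposition~\ref{prop:moments}, $s\to\infty$ as $t\to t^*$. For $\mu+\nu\le3$ this forces $t^*=\infty$, and (1) and (2) follow. For $\mu+\nu>3$, the positive function $s^{1/\beta}$ tends to zero while its derivative tends to $-\Lambda/|\beta|$. Hence $t^*<\infty$ and $s^{1/\beta}\sim\Lambda(t^*-t)/|\beta|$. Finally, $M_0\sim\rho\,m_0/s\to0$. \qed

\end{document}
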